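# Inverse ray tracing around a quadrupolar body at arbitrary field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small quadrupole limit of the Erez–Rosen metric describes a slightly deformed static body, however compact. We solve the inverse ray tracing problem in this metric in closed form, to first order in the quadrupole and with no expansion in the mass. The solution covers any inclination, any number of windings and any distance of source and observer. Besides the elliptic functions and integrals of the Schwarzschild orbit, it involves one function of elliptic dilogarithm type, given by an explicit series. The total deflection is obtained for every scattered ray. We also show that the quadrupole unfolds the point caustic of every Einstein ring into an astroid of explicit size, which vanishes only for an observer on the symmetry axis.

## 1. Introduction

The shape of a gravitating body affects light in two very different settings. In the Solar System it must be modelled for microarcsecond astrometry. Around a neutron star it acts on photons emitted at a few gravitational radii.

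Bini, Crosta, de Felice, Geralico and Vecchiato [1] approached the subject through the Erez–Rosen solution [2]. They made two approximations: a linearization in the quadrupole, which leads to the nonrotating Hartle–Thorne metric [3], and an expansion to order $1/c^2$. They then solved the inverse ray tracing problem, namely the reconstruction of a light ray from the event and direction of its observation. They also obtained lensing observables for weakly deflected equatorial rays.

In the weak field, all multipoles are known at first post-Newtonian order (see, e.g., Refs. [4–6]). Zschocke has carried the monopole–quadrupole problem to second post-Newtonian order, including the boundary value problem [7]. In the strong field, the Hartle–Thorne deflection angle has been written as a quadrature for equatorial rays [8], and trapped photon orbits have been studied [9]. Inclined rays are traced numerically [10]. A perturbation theory of orbital elements on the Schwarzschild background is also available [11]. To our knowledge, no closed form has been given for a general ray.

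In the present paper we keep the first approximation of Ref. [1] and drop the second. The perturbed ray is first reduced to quadratures by the classical method of variation of constants. The essential new step is an identity, valid along every Schwarzschild light ray, which allows these quadratures to be evaluated. The result sums all the post-Newtonian terms linear in the quadrupole. It also applies to relativistic images, which no finite post-Newtonian order can describe.

We use $G=c=1$ and, unless it is shown explicitly, unit total mass $M=1$.

## 2. The small quadrupole limit of the Erez–Rosen metric

Following Ref. [12] and Appendix A of Ref. [1], we apply to the Erez–Rosen solution with parameter $q$ the Zipoy–Voorhees transformation with parameter $1-q$. This gives an exact vacuum solution. To first order in $q$, and after a change of coordinates, it is the Hartle–Thorne metric with quadrupole moment $\mathcal Q=\frac45qM^3$:

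$$
ds^2=-\Big(1-\frac2r\Big)(1-HY)\,dt^2+\frac{1+HY}{1-2/r}\,dr^2+r^2\big[1+(H+2Q_r)Y\big]\,|d\mathbf n|^2 . \tag{2.1}
$$

Here $\mathbf n$ is the unit radial vector, $Y=qP_2(\cos\Theta)$, a subscript $r$ on $Q$ denotes a derivative, and

$$
x=r-1,\quad N=r(r-2),\quad \Lambda=\ln\frac r{r-2},\quad Q=Q_2(x)=\frac{3x^2-1}{4}\Lambda-\frac32x,\quad H=NQ_{rr}. \tag{2.2}
$$

More generally we allow $Y=Y_{ij}n^in^j$ with $Y_{ij}=\frac{15}8\mathcal Q_{ij}$. The trace-free tensor $\mathcal Q_{ij}$ is normalized so that the Newtonian potential is $M/r+\frac32\mathcal Q_{ij}n^in^j/r^3$. If $Q$ is replaced by the Legendre function $Q_\ell(x)$ and $Y$ by a spherical harmonic of degree $\ell\ge2$, Eq. (2.1) gives the static mass multipole of that order [13].

The exact solution depends smoothly on $q$ for $r>2$, and so do its geodesics. On any finite ray segment in that region, our first order formulas therefore differ from the exact ray by $O(q^2)$. This holds locally uniformly in the initial data, together with derivatives.

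### 2.1. The unperturbed light rays

For $q=0$ a ray with impact parameter $b>0$ lies in a plane, $\mathbf n=\mathbf e_1\cos\phi+\mathbf e_2\sin\phi$, with normal $\mathbf e_3$. A prime will denote $d/d\phi$. The inverse radius $U=1/r$ satisfies

$$
U'^2+V(U)=\beta,\qquad U''=3U^2-U,\qquad V=U^2(1-2U),\qquad \beta=b^{-2}. \tag{2.3}
$$

Its solution is [14]

$$
U=\tfrac16+2\wp(\phi+z_0),\qquad g_2=\tfrac1{12},\qquad g_3=\tfrac1{216}-\tfrac14\beta . \tag{2.4}
$$

We exclude the circular orbit $U=1/3$. Every other solution belongs to a smooth family $U(\phi;b)$, and any such family may be used below. Derivatives with respect to $b$ are taken at fixed $\phi$ and fixed frame. Differentiating Eq. (2.3) shows that $U_b\equiv b\,\partial_bU$ obeys

$$
U'U_b'-U''U_b=-\beta . \tag{2.5}
$$

## 3. The solution of the inverse ray tracing problem

Let a static observer $A$, at radius $r_A$, look in a direction at an angle $\vartheta\in(0,\pi)$ from the centre. As reference we take the Schwarzschild ray with the same position and the same measured direction. It is traced backwards from $\phi=0$, so that

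$$
\mathbf e_1=\mathbf n_A,\qquad b=\frac{\sin\vartheta}{\sqrt{V(1/r_A)}},\qquad U(0)=\frac1{r_A},\qquad U'(0)=\frac{\cos\vartheta}b . \tag{3.1}
$$

The true ray is described by its inverse radius $u=U+\delta u$ and its latitude $\zeta=\mathbf n\cdot\mathbf e_3$, as functions of the longitude $\phi$.

### 3.1. The perturbed photon trajectories

This subsection holds for any multipole. Let $K_\alpha$ be the photon momentum, with unit energy, and $\mathbf L$ its angular momentum. Multiplying $g^{\alpha\beta}K_\alpha K_\beta$ by $\frac12r^2(1+HY)$ gives the Hamiltonian

$$
\mathcal H=\frac12\Big(NK_r^2+L^2-\frac{r^4}N\Big)-Y\,(r^4Q_{rr}+L^2Q_r)=0 .
$$

With $\sigma$ the associated parameter, the equations of motion include

$$
\frac{dr}{d\sigma}=NK_r,\qquad \frac{d\mathbf n}{d\sigma}=(1-2Q_rY)\,\mathbf L\times\mathbf n,\qquad \frac{d\mathbf L}{d\sigma}=(r^4Q_{rr}+L^2Q_r)\,\mathbf n\times\nabla Y . \tag{3.2}
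$$

The perturbation is thus governed by two quantities evaluated on the reference ray,

$$
\mathcal K=\beta r^4Q_{rr}+Q_r,\qquad \Sigma(\phi)=\int_0^\phi\mathcal K\,Y\,d\phi . \tag{3.3}
$$

Write $\mathbf L=b(\mathbf e_3+\boldsymbol\lambda)$. To first order, $d\phi/d\sigma=b(1+\lambda_3-2Q_rY)$ and $\boldsymbol\lambda'=\mathcal K\,\mathbf n\times\nabla Y$. At the observer $L=\sin\vartheta\,(-g_{\Theta\Theta}/g_{tt})^{1/2}$, so that $\boldsymbol\lambda(0)=[(H+Q_r)Y]_A\,\mathbf e_3$. Integrating, and using $\mathbf n\cdot\mathbf L=0$, we find

$$
\lambda_3=[(H+Q_r)Y]_A+\int_0^\phi\mathcal K\,Y'\,d\phi,\qquad
\zeta=\int_0^\phi\sin(\phi-\tilde\phi)\,\mathcal K\;\mathbf e_3\!\cdot\!\nabla Y\,d\tilde\phi . \tag{3.4}
$$

The constraint $\mathcal H=0$ reads

$$
u'^2=(1+4Q_rY)\big[\beta(1-2\lambda_3)-V(u)+2V\mathcal KY\big].
$$

Setting $\chi=\lambda_3-\mathcal KY$, its linearization is

$$
U'\delta u'-U''\delta u=(2Q_r-\mathcal K)\,Y\,U'^2-\beta\chi . \tag{3.5}
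$$

We look for a solution $\delta u=\chi U_b+\eta U'$. Since $\chi'=-U'Y\,\partial_U\mathcal K$, Eqs. (2.5) and (3.5) require

$$
\eta'=(2Q_r-\mathcal K+U_b\,\partial_U\mathcal K)\,Y=Y\,\partial_b(b\mathcal K).
$$

The last equality uses $b\,\partial_b\beta=-2\beta$. The smooth homogeneous solutions of Eq. (3.5) are the multiples of $U'$, also across turning points. Hence

$$
u=U+(\lambda_3-\mathcal KY)\,U_b+\big[\partial_b(b\Sigma)+\eta_A\big]U',\qquad
\eta_A=\frac{b\cos\vartheta}{\sin^2\vartheta}\,[HYU_b]_A . \tag{3.6}
$$

The constant follows from $\delta u(0)=0$, because $\chi(0)=-[HY]_A\cot^2\vartheta$. For $\vartheta=\pi/2$ the same value follows from $\delta u'(0)=0$.

The travel time is the optical length of the ray, and its first variation has two parts. The change of the metric contributes $-\int\delta\mathcal H\,d\sigma=b\Sigma$. The displacement of the end point contributes $K_r\,\delta r=bU'\delta u/V$. Therefore

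$$
t_A-t=T_0+b\,\Sigma+\frac{b\,U'\delta u}{V(U)},\qquad T_0=\int_0^\phi\frac{d\phi}{b\,V(U)}, \tag{3.7}
$$

where $T_0$ is the Schwarzschild travel time.

### 3.2. Reduction of the quadrupole integrals

We now specialize to the quadrupole. In the frame $\mathbf e_i$ define

$$
y_1=Y_{13}+iY_{23},\qquad y_2=\tfrac12(Y_{11}-Y_{22})-iY_{12},\qquad I_m=\int_0^\phi\mathcal K\,e^{im\phi}\,d\phi .
$$

Along the ray $Y=-\frac12Y_{33}+\mathrm{Re}(y_2e^{2i\phi})$ and $\mathbf e_3\cdot\nabla Y=2\,\mathrm{Re}(y_1e^{-i\phi})$. Consequently

$$
\begin{aligned}
\Sigma&=-\tfrac12Y_{33}I_0+\mathrm{Re}(y_2I_2),\\
\lambda_3&=[(H+Q_r)Y]_A-2\,\mathrm{Im}(y_2I_2),\\
\zeta&=-\mathrm{Im}\big[e^{-i\phi}(y_1I_0+\bar y_1I_2)\big].
\end{aligned}\tag{3.8}
$$

Only $I_0$ and $I_2$ remain to be found. Their kernel contains a logarithm multiplied by a quartic polynomial in $r$, and a double pole at $r=2$. However, along every Schwarzschild ray one has

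$$
\mathcal K=B''+4B+\tfrac12\Lambda,\qquad B=\tfrac14(r^2-2)\Lambda-\tfrac12(r+1), \tag{3.9}
$$

as we prove in Appendix A. Since $(B''+4B)e^{2i\phi}$ is a total derivative, only the bare logarithm survives in $I_2$. We therefore introduce

$$
W_m(\phi;b)=\int_0^\phi\Lambda\,e^{im\phi}\,d\phi . \tag{3.10}
$$

In $I_0$ there remains the integral of $r^2\Lambda$, which can be traded for a derivative of $W_0$ with respect to $b$. To this end we use

$$
(1-27\beta)\,U_b=2U^2+(18\beta-1)U-3\beta+U'Z,\qquad Z'=9\beta-U, \tag{3.11}
$$

also proved in Appendix A. The function $Z$ is an elliptic integral of the second kind, whose additive constant is fixed by Eq. (3.11). It vanishes at $\phi=0$ if the family has its periapsis there. For $b\ne3\sqrt3$ the result is

$$
\begin{aligned}
I_2&=\Big[(B'-2iB)\,e^{2i\phi}\Big]_0^\phi+\tfrac12W_2,\\
I_0&=\Big[B'-b^2\Lambda\Big(Z+\frac{U'}U\Big)\Big]_0^\phi+(b^2-27)\,b\,\partial_bW_0+\tfrac{15}2W_0+16\phi-8\Pi ,
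\end{aligned}\tag{3.12}
$$

where $\Pi=\int_0^\phi d\phi/(1-2U)$ is an elliptic integral of the third kind. The integrals $I_m$ are smooth in $b$, so the critical value $b=3\sqrt3$ is recovered as a limit.

### 3.3. Explicit form of the solution

Let $2\omega$ be the real period of $\wp$, and let $2\omega_1$, with $\mathrm{Im}\,\omega_1>0$, complete a basis of its lattice. Let $a$ be a real solution of $\wp(a)=1/6$, and set

$$
\nu=\frac\pi\omega,\quad p=e^{2i\nu\omega_1},\quad X_0=e^{i\nu z_0},\quad c_j=\frac{4\sin^2(j\nu a/2)}{j\,(1-p^j)},\quad E_\kappa=\frac{e^{i\kappa\phi}-1}{i\kappa},
$$

with $E_0=\phi$. We show in Appendix B that

$$
W_m=C\,E_m-\sum_{j\ge1}c_j\Big[X_0^{\,j}E_{m+j\nu}+p^jX_0^{-j}E_{m-j\nu}\Big],\qquad
C=\Lambda\big|_{\phi=0}+\sum_{j\ge1}c_j\big(X_0^{\,j}+p^jX_0^{-j}\big). \tag{3.13}
$$

For $m=0$ the series is a combination of elliptic dilogarithms [15], and $m=2$ gives their exponentially weighted analogue. There are no small denominators, since $E_\kappa$ is entire in $\kappa$.

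For a scattered ray $|X_0|=\sqrt p<1$ and the series converges geometrically. For the other rays $|X_0|=1$, and the convergence is again geometric once its $p$-independent part is summed in closed form (Appendix B).

**Equations (3.6)–(3.8), with (3.12) and (3.13), constitute our main result.** They give the position and coordinate time along the past light ray of any static observer, exactly in the mass and with no quadrature left. The direction of the ray follows by differentiation.

They also solve the boundary value problem. Suppose that a Schwarzschild ray joins $A$ to a given source, sweeping an angle $\phi_S$ which is not a multiple of $\pi$. Let $\alpha$ be the azimuth of $\mathbf e_2$ about $\mathbf n_A$. Changing $\vartheta$ and $\alpha$ moves the end point by $\partial_\vartheta U\,d\vartheta$ in $u$ and by $\sin\phi_S\,d\alpha$ in $\zeta$. The travel time and the shift of the image are thus

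$$
T=T_0+b\,\Sigma,\qquad \delta\vartheta=-\frac{\delta u}{\partial_\vartheta U},\qquad \delta\alpha=-\frac{\zeta}{\sin\phi_S}, \tag{3.14}
$$

all evaluated at $\phi_S$. Here $\partial_\vartheta U\neq0$. Indeed, the optical metric of the orbital plane has Gaussian curvature $-(2r-3)/r^4<0$ [16], and so has no conjugate points. Multiples of $\pi$ are treated in Section 4.2.

## 4. Deflection and lensing

### 4.1. Light scattering at arbitrary inclination

For a scattered ray, $b>3\sqrt3$, we put $\phi=0$ and $\mathbf e_1$ at the periapsis, so that $X_0=-\sqrt p$. The ray spans $|\phi|<\phi_\infty$, and $\delta_0=2\phi_\infty-\pi$ is the Schwarzschild deflection angle. Define

$$
G_m=\int_{-\phi_\infty}^{\phi_\infty}\mathcal K\cos m\phi\,d\phi=2\,\mathrm{Re}\,I_m(\phi_\infty).
$$

Since $B=-U/3+O(U^3)$ and $U'(\phi_\infty)=-1/b$, Eq. (3.12) gives

$$
G_0=\frac2{3b}+4b+2(b^2-27)\,b\,\partial_bW_0+15W_0+32\phi_\infty-16\Pi,\qquad
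G_2=\frac{2\cos2\phi_\infty}{3b}+\mathrm{Re}\,W_2, \tag{4.1}
$$

with $W_m$ and $\Pi$ evaluated at $\phi_\infty$.

We apply Section 3.1 with lower limit $-\phi_\infty$, where $\mathcal K$ and all the initial terms vanish. The ray returns to $u=0$ at $\phi_\infty-\delta u/U'$. At that point $\lambda_3=2Y_{12}G_2$ and $U_b/U'=-\frac12b\,\partial_b\delta_0$. The deflections within and out of the plane of incidence are therefore

$$
\begin{aligned}
\delta_\parallel&=\delta_0+\tfrac12Y_{33}\,\partial_b(bG_0)-\tfrac12(Y_{11}-Y_{22})\,\partial_b(bG_2)+Y_{12}G_2\,b\,\partial_b\delta_0,\\
\delta_\perp&=Y_{13}(G_0+G_2)\sin\phi_\infty-Y_{23}(G_0-G_2)\cos\phi_\infty .
\end{aligned}\tag{4.2}
$$

### 4.2. Gravitational lensing near Einstein rings of any order

We first note that the kernel is positive. For $x>1$ one has $Q>0$, $Q_r<0$ and $Q_{rr}>0$, while Eq. (2.3) gives $\beta r^4\ge N$. Legendre's equation $NQ_{rr}+2xQ_r=6Q$ then implies

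$$
\mathcal K\ge NQ_{rr}+Q_r=6Q-(2x-1)Q_r>0 . \tag{4.3}
$$

Let the source lie on the sphere $r=r_S$, which the reference ray crosses transversally at the longitude $\Delta(\vartheta)$. For $q=0$, an Einstein ring of order $k\ge1$ appears where $\Delta(\vartheta_k)=k\pi$. The absence of conjugate points in the plane gives $\Delta_\vartheta\equiv d\Delta/d\vartheta\neq0$. If, for instance, $r_S>r_A>3$, then $\Delta$ takes every positive value and there is one ring for each $k$.

Write the source direction as $(-1)^k(\mathbf n_A\sqrt{1-s^2}+\mathbf s)$, with $\mathbf s\perp\mathbf n_A$. For $\vartheta-\vartheta_k=O(q)$ the lens map is

$$
\mathbf s=\Big[\Delta_\vartheta\,(\vartheta-\vartheta_k)-\frac{\delta u}{U'}\Big]\mathbf e_2+(-1)^k\zeta\,\mathbf e_3+O(q^2), \tag{4.4}
$$

with $\delta u$, $U'$ and $\zeta$ evaluated at $\phi=k\pi$.

Take $Y=qP_2(\cos\Theta)$ and let the observer be at $\Theta=\iota$. We measure $\alpha$ from the unit vector $\mathbf e_0$ along the projection of the symmetry axis on the sky. Then $\mathbf e_3=d\mathbf e_2/d\alpha$, and

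$$
Y_{13}=\tfrac34q\sin2\iota\;\mathbf e_0\cdot\mathbf e_3,\qquad Y_{23}=-\tfrac34q\sin^2\iota\,\sin2\alpha .
$$

By Eq. (3.4), the $\mathbf e_3$ component of the lens map becomes

$$
\mathbf d\cdot\mathbf e_3=\rho_k\sin\alpha\cos\alpha,\qquad \mathbf d=\mathbf s+\tfrac34q\sin2\iota\;\mathrm{Im}\,I_2(k\pi)\,\mathbf e_0, \tag{4.5}
$$

where

$$
\rho_k=3q\sin^2\iota\int_0^{k\pi}\mathcal K\sin^2\phi\,d\phi=\tfrac32q\sin^2\iota\,\big[I_0-\mathrm{Re}\,I_2\big]_{\phi=k\pi}. \tag{4.6}
$$

Equation (4.5) determines the azimuths of the images. The $\mathbf e_2$ component of Eq. (4.4) then gives their radial positions.

The Jacobian of the lens map is $\Delta_\vartheta(\mathbf d\cdot\mathbf e_2+\rho_k\cos2\alpha)$. Let $\mu_*/|\mathbf s|$ be the Schwarzschild magnification near the same ring. To leading order, each image then has magnification

$$
\mu=\frac{\mu_*}{|\mathbf d\cdot\mathbf e_2+\rho_k\cos2\alpha|}. \tag{4.7}
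$$

In the basis $(\mathbf e_0,\mathbf n_A\times\mathbf e_0)$, the Jacobian vanishes on the astroid

$$
(d_1,d_2)=\rho_k\,(-\cos^3\alpha,\ \sin^3\alpha). \tag{4.8}
$$

By Eq. (4.3), $\rho_k\ne0$ whenever $q\sin\iota\neq0$. No choice of order or distances makes this caustic collapse to a point.

To count the images for $d_1d_2\neq0$, rewrite Eq. (4.5) as $d_2/\sin\alpha-d_1/\cos\alpha=\rho_k$. In two quadrants the left side takes every real value once. In the other two it has a single extremum, $\pm(|d_1|^{2/3}+|d_2|^{2/3})^{3/2}$. There are thus four images inside the astroid and two outside. For $d_1d_2=0$ the equation factorizes, with the same result.

These conclusions carry over to the exact metric for fixed $k$ and small $q\ne0$. After rescaling $\mathbf s$ and $\vartheta-\vartheta_k$ by $q$, its lens map converges to the one above together with its derivatives. Regular points, folds and cusps are stable under such perturbations.

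As $k\to\infty$ with $r_A,r_S>3$, the ray stays arbitrarily close to $r=3$ for all but a bounded angle, and $\beta\to1/27$. There $\mathcal K=\frac{15}2\ln3-8$, so that

$$
\lim_{k\to\infty}\frac{\rho_k}k=\frac{15\pi}{16}\,(15\ln3-16)\,\frac{\mathcal Q}{M^3}\,\sin^2\iota . \tag{4.9}
$$

Astroids growing with the order are known for the Kerr metric [17], where they are due to the spin. Here they arise in a static field.

### 4.3. Comparison with the weak field results

Let $M\to0$ at fixed $\mathcal Q_{ij}$. Then $b\,\mathcal KY\,d\phi\to3\mathcal Q_{ij}n^in^j\,dl/r^3$, with $l$ the Euclidean length. Hence $b\Sigma$ reduces to the integral that defines the function $H_{J_2}$ of Ref. [1].

For scattered rays, with $M=1$,

$$
\mathcal K=\tfrac85\beta\,(U+5U^2)-\tfrac25U^4+O(b^{-5}),\qquad U=\frac{\cos\phi}b+\frac{2-\cos^2\phi}{b^2}+O(b^{-3}).
$$

This gives $G_0=\frac{16}{5b^3}+\frac{25\pi}{4b^4}+\dots$ and $G_2=\frac{16}{15b^3}+\frac{3\pi}{2b^4}+\dots$ Restoring the mass, Eq. (4.2) becomes

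$$
\begin{aligned}
\delta_\parallel-\delta_0&=\frac{4(\mathcal Q_{11}-\mathcal Q_{33})}{b^3}+\frac M{b^4}\Big(\frac{135\pi}{16}\mathcal Q_{11}-\frac{855\pi}{64}\mathcal Q_{33}-8\mathcal Q_{12}\Big)+\dots,\\
\delta_\perp&=\frac{8\mathcal Q_{13}}{b^3}+\frac M{b^4}\Big(\frac{465\pi}{32}\mathcal Q_{13}+8\mathcal Q_{23}\Big)+\dots
\end{aligned}\tag{4.10}
$$

For an equatorial ray the leading term is $-4\mathcal Q/b^3$. This is the term $-\frac8{15}qM^3/b^3$ of Ref. [1], derived there for the untransformed Erez–Rosen metric, for which $\mathcal Q=\frac2{15}qM^3$. The terms in $M\mathcal Q_{ij}$ belong to the order treated in Ref. [7], and Eq. (4.2) contains all the following ones.

For a distant source and observer, Eq. (4.6) gives $\rho_1\simeq8\mathcal Q\sin^2\iota/b^3$. The magnifications in Ref. [1] were computed with the formula for a lens symmetric about the optical axis. That formula omits the term $\rho_k\cos2\alpha$ of Eq. (4.7), which is present even for equatorial rays.

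## 5. Concluding remarks

We have removed the weak field approximation from the analytical solution of the inverse ray tracing problem for a quadrupolar body. The identity (3.9) reduces the problem to the single function (3.13). The trajectory, the travel time, the total deflection and the caustics of all orders follow from it.

The result also applies to a slowly rotating body. To its order of accuracy, the Hartle–Thorne metric with angular momentum $J$ is the Kerr metric plus the perturbation in Eq. (2.1), with $\mathcal Q$ replaced by $\mathcal Q+J^2/M$ [3]. Our corrections may therefore be added to the known Kerr rays [18], written in Hartle–Thorne coordinates.

The solution is linear in the quadrupole, so it does not contain the quadrupole–quadrupole terms of Ref. [7]. Its remainder is not uniform as the number of windings grows at fixed $q$. Higher multipoles, including those which distinguish the untransformed Erez–Rosen metric from Eq. (2.1), are given by Section 3.1 only as quadratures.

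## Appendix A. Derivation of the reduction formulas

**Equation (3.9).** On a Schwarzschild ray $r'^2=\beta r^4-N$. For any function $B(r)$ it follows that

$$
B''=\beta r^4\Big(B_{rr}+\frac2rB_r\Big)-(NB_{rr}+xB_r).
$$

Using $\Lambda_r=-2/N$ and $x^2=N+1$, we have

$$
B_r=\frac r2\Lambda-1-\frac xN,\qquad B_{rr}=\frac12\Lambda-\frac{r+1}N+\frac{2x^2}{N^2},
$$

$$
Q_r=\frac32x\Lambda-3-\frac1N,\qquad Q_{rr}=\frac32\Lambda-\frac{3x}N+\frac{2x}{N^2}.
$$

Therefore $B_{rr}+2B_r/r=Q_{rr}$, and

$$
NB_{rr}+xB_r=\Big(r^2-\frac32r\Big)\Lambda-2r+1+\frac1N=4B+\frac12\Lambda-Q_r .
$$

Substitution gives Eq. (3.9). The expression for $I_2$ then follows from $[(B'-2iB)e^{2i\phi}]'=(B''+4B)e^{2i\phi}$.

**Equation (3.11).** Denote its right side by $v$, with $Z$ any primitive of $9\beta-U$. By Eq. (2.3),

$$
\begin{aligned}
U'v'-U''v&=(3U+27\beta-1)(2U^3-U^2+\beta)-\big[2U^2+(18\beta-1)U-3\beta\big](3U^2-U)\\
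&=-\beta(1-27\beta).
\end{aligned}
$$

Comparison with Eq. (2.5) shows that $(1-27\beta)U_b-v$ is a constant multiple of $U'$. This multiple is absorbed in $Z$.

**The integral $I_0$.** Let $F=(b^2-27)\,b\,\partial_bW_0-b^2\Lambda\,(Z+U'/U)$. We have $d\Lambda/dU=2/(1-2U)$ and $(U'/U)'=U-\beta r^2$. With Eq. (3.11), these give

$$
\begin{aligned}
F'&=(r^2-9)\Lambda+\frac{2b^2}{1-2U}\Big[(1-27\beta)U_b-U'Z-\frac{U'^2}U\Big]\\
&=(r^2-9)\Lambda+\frac{2(18U-3-r)}{1-2U}=(r^2-9)\Lambda-18-2r+\frac8{1-2U}.
\end{aligned}
$$

Hence

$$
4B+\tfrac12\Lambda=F'+\tfrac{15}2\Lambda+16-\frac8{1-2U}.
$$

Adding $B''$ and integrating yields the second line of Eq. (3.12).

## Appendix B. Series representation of $W_m$

The discriminant of $\wp$ is $\beta(1-27\beta)/16$, which is nonzero for $b\neq3\sqrt3$. The real roots of $V(U)=\beta$ lie below $U=1/2$. Hence $\wp(a)=1/6$ has a real solution, and $\wp'(a)^2=\beta/4\ne0$.

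Put $z=\phi+z_0$, $X=e^{i\nu z}$, $\xi=e^{i\nu a}$, and

$$
\theta(X)=\prod_{n\ge0}(1-p^nX)\prod_{n\ge1}(1-p^n/X).
$$

Since $\theta(pX)=-\theta(X)/X$, the ratio $\theta(\xi X)\,\theta(X/\xi)/\theta(X)^2$ is an elliptic function of $z$. It has simple zeros at $\pm a$ and a double pole at $0$. So does $1-2U=4[\wp(a)-\wp(z)]$, and the two are therefore proportional.

For $|p|<|X|\le1$ and $X\ne1$, expanding the logarithm of each factor gives

$$
\ln\theta(X)=-\sum_{j\ge1}\frac{X^j+p^jX^{-j}}{j\,(1-p^j)} .
$$

Using $\xi^j+\xi^{-j}-2=-4\sin^2(j\nu a/2)$, we obtain along the ray

$$
\Lambda=-\ln(1-2U)=C-\sum_{j\ge1}c_j\,(X^j+p^jX^{-j}), \tag{B.1}
$$

with $C$ fixed by the value at $\phi=0$. There are two cases.

*Rays with $b>3\sqrt3$ in $r>3$.* The lattice is rectangular and we take $\omega_1$ imaginary. Then $z-\omega_1$ is real and $|X|=\sqrt p$, so Eq. (B.1) converges geometrically.

*All other rays with $b\ne3\sqrt3$.* Here $z$ is real and $|X|=1$. The points $X=1$ and $X=\xi^{\pm1}$ correspond to $r=0$ and $r=2$, which the segment does not meet. Equation (B.1) thus converges uniformly by Dirichlet's test.

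In both cases we may multiply by $e^{im\phi}$ and integrate term by term, which proves Eq. (3.13).

In the second case write $c_j=4\sin^2(j\nu a/2)/j+p^jc_j$ in the coefficient of $X^j$. The first part contributes a logarithm to $C$. To $W_m$ it contributes the sums

$$
\sum_{j\ge1}\frac{w^j}{j(m+j\nu)}=
\begin{cases}\mathrm{Li}_2(w)/\nu, & m=0,\\[4pt]
-\dfrac1m\Big[\ln(1-w)+\dfrac{\nu w}{m+\nu}\,{}_2F_1\Big(1,1+\dfrac m\nu;2+\dfrac m\nu;w\Big)\Big], & m=2,\end{cases}
$$

with $w=X,\ \xi X,\ X/\xi$ taken at the two ends of the segment. The remaining terms decay as $|p|^j$. The geometrically convergent series may be differentiated term by term with respect to $b$, as Eqs. (3.6) and (3.12) require.
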